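\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{example}{\textsc{Example}}
\theoremstyle{remark}
\newtheorem{claim}{\textsc{Claim}}

\newcommand{\bh}{\mathbf{h}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bH}{\mathbf{H}}

\begin{document}
\title{Behavioral Equivalence via Conflict Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Battigalli, Leonetti, and Maccheroni showed that two finite extensive game structures with perfect recall are behaviorally equivalent exactly when they are linked by Coalescing and Interchanging/Simultanizing transformations and their inverses. We give a short, self-contained proof of their theorem, including the uniqueness of the minimal reduction. The proof replaces the reduced normal form with one graph per player on the set of terminal histories.
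\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Take two plays, that is, two terminal histories, of a finite game structure. Say that they \textbf{conflict} for player $i$ if they contain different actions at some information set of $i$, so that no strategy of $i$ allows both. Joining the conflicting pairs gives a graph on the plays, the \textbf{conflict graph} of $i$.

Two game structures are \textbf{behaviorally equivalent} if, after relabeling, they have the same map from profiles of reduced strategies to plays. Battigalli, Leonetti, and Maccheroni \cite{BLM} characterize this relation by two transformations. Coalescing merges two successive choices of a player who learns nothing in between. Interchanging/Simultanizing brings a choice forward to a history from which it is certain to be faced. A structure that admits neither is \textbf{minimal}. Their theorem is the following: \emph{every game structure reduces to a unique minimal one, and two structures are behaviorally equivalent if and only if they reduce to the same minimal structure, or equivalently if and only if a chain of these transformations and their inverses joins them.}

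We prove this theorem by means of three observations.
\begin{enumerate}[label=(\roman*)]
\item The reduced normal form carries the same information as the conflict graphs, and the transformations leave these graphs unchanged.
\item If Coalescing cannot be applied, the conflict graph of a player determines his actions and information sets, viewed as sets of plays. They are found by taking connected components alternately in the graph and in its complement.
\item If Simultanizing cannot be applied, these sets of plays determine the tree, because every choice is made as soon as it is certain to be faced.
\end{enumerate}

\begin{example}\label{ex:main}
Figure \ref{fig:main} shows a game structure and the conflict graph of player \textsl{2}. The maximal independent sets of the graph are $\{z_1,z_4,z_6\}$, $\{z_2,z_4,z_6\}$, and $\{z_3,z_5,z_6\}$. These are the sets of plays allowed by his reduced strategies $a.p$, $a.q$, and $b$.

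\begin{figure}[!htb]
\centering
\begin{tikzpicture}[font=\small]
\node (r) at (0,3) {\textsl{1}};
\node (l) at (-2,1.8) {\textsl{2}};
\node (m) at (0.6,1.8) {\textsl{2}};
\node (t6) at (2.4,1.8) {$z_6$};
\node (la) at (-2.7,0.6) {\textsl{2}};
\node (t3) at (-1.3,0.6) {$z_3$};
\node (t4) at (0,0.6) {$z_4$};
\node (t5) at (1.2,0.6) {$z_5$};
\node (t1) at (-3.3,-0.6) {$z_1$};
\node (t2) at (-2.1,-0.6) {$z_2$};
\draw[-latex] (r) to node[above left]{$\ell$} (l);
\draw[-latex] (r) to node[left]{$m$} (m);
\draw[-latex] (r) to node[above right]{$u$} (t6);
\draw[-latex] (l) to node[left]{$a$} (la);
\draw[-latex] (l) to node[right]{$b$} (t3);
\draw[-latex] (m) to node[left]{$a$} (t4);
\draw[-latex] (m) to node[right]{$b$} (t5);
\draw[-latex] (la) to node[left]{$p$} (t1);
\draw[-latex] (la) to node[right]{$q$} (t2);
\draw[dashed] (l)--(m);
\node (v1) at (5,2.6) {$z_1$};
\node (v2) at (5,1.2) {$z_2$};
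\node (v4) at (5,-0.2) {$z_4$};
\node (v3) at (7.4,1.9) {$z_3$};
\node (v5) at (7.4,0.5) {$z_5$};
\node (v6) at (8.6,1.2) {$z_6$};
\draw (v1)--(v2);
\foreach \x in {v1,v2,v4} {\draw (\x)--(v3); \draw (\x)--(v5);}
\end{tikzpicture}
\caption{A minimal game structure and the conflict graph of player \textsl{2}.}
\label{fig:main}
\end{figure}
\end{example}

\subsection{Literature}
The study of game equivalence through elementary transformations goes back to Thompson \cite{Thompson}; Elmes and Reny \cite{ElmesReny} treat games with perfect recall. The theorem proved here is \cite[Theorem 1]{BLM}, and the plan of passing to minimal structures and showing that they are unique also comes from that paper. Liu \cite{Liu} builds on it to treat structures whose information sets are unambiguously ordered.

Our tools also have precedents. For games with perfect information, the conflict graphs are the color classes of the edge-colored complete graph that Gurvich \cite{Gurvich} uses to characterize normal forms, and Lemma \ref{lem:graphs} extends his description of strategies as maximal independent sets. The alternation in (ii) is the standard decomposition of a cograph, see Corneil, Lerchs, and Stewart Burlingham \cite{CLS}. Bonanno \cite{Bonanno} characterizes equivalence under Interchanging alone by a set-theoretic form, and (iii) is a counterpart of his result for structures with simultaneous moves. Mailath, Samuelson, and Swinkels \cite{MSS} locate information sets in the normal form by a different method, based on payoffs. We use none of these results without proof.

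The only earlier proof of the theorem that we know is the one in \cite{BLM}. It applies the transformations level by level, and then rebuilds the tree and the information sets together, using suprema in lattices of partitions of strategies and an induction over subtrees. Here the transformations may be applied in any order, and the reconstruction splits into the two independent steps (ii) and (iii), each using one half of minimality. This also avoids a difficulty in the induction over subtrees, described in Example \ref{ex:rebuild}.

\section{Preliminaries on Game Structures}\label{sec:prelim}

\subsection{Notation}
For a graph $\Gamma$ and a set $X$ of vertices, $\Gamma[X]$ is the subgraph induced on $X$. The set $X$ is \textbf{independent} if $\Gamma[X]$ has no edges. The \textbf{co-components} of a graph are the connected components of its complement. Recall that the complement of a disconnected graph is connected.

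\subsection{Extensive game structures}
We work in the model of \cite{BLM}, which allows simultaneous moves and has no chance moves. A \textbf{game structure}, or \textbf{game}, is a tuple $G=\langle I,\bar H,(A_i,\bH_i)_{i\in I}\rangle$ with the following components.
\begin{itemize}
\item $I$ is a nonempty finite set of players. Their finite action sets $A_i$ are taken to be pairwise disjoint.
\item $\bar H$ is a finite set of sequences of action profiles, called \textbf{histories} or \textbf{nodes}. It contains the empty sequence $\varnothing$ and is closed under prefixes. The maximal histories are the \textbf{plays}, and $Z$ is the set of plays.
\item Each $h\in\bar H\setminus Z$ has a nonempty set $I(h)$ of \textbf{active} players, and each $i\in I(h)$ has a \textbf{feasible set} $F_i(h)\subseteq A_i$ with at least two elements. The immediate successors of $h$ are the histories $(h,a)$ with $a\in\prod_{i\in I(h)}F_i(h)$. Every player is active somewhere.
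\item $\bH_i$ partitions the histories where $i$ is active into \textbf{information sets}. On each $\bh\in\bH_i$ the map $F_i$ has a constant value $F(\bh)$, and distinct information sets have disjoint feasible sets. An information set is always considered together with its owner.
\end{itemize}
Actions that are nowhere feasible are disregarded. Two games are \textbf{isomorphic} if renaming the actions of each player turns one into the other.

We write $Z(h)$ for the set of plays through a history $h$, and $Z(U):=\bigcup_{h\in U}Z(h)$ for a set $U$ of histories. For an action $a$, we write $Z(a)$ for the set of plays that contain $a$. A play in $Z(\bh)$ is said to \textbf{cross} $\bh$.

\subsection{Perfect recall}
The \textbf{record} of player $i$ in a history is the sequence of his actions in it. All games are assumed to have \textbf{perfect recall}: the histories of each $\bh\in\bH_i$ have the same record of $i$, denoted by $r(\bh)$. Equivalently, whenever an action of $F(\bh)$ occurs in the record of $i$ in a play, the part of the record before it is $r(\bh)$. Since each action identifies its information set, this is the usual condition \cite[p.~203]{OR}. It has two immediate consequences.
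\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} No play crosses $\bh$ twice. Hence $\mathscr{Z}(\bh):=\{Z(a):a\in F(\bh)\}$ is a partition of $Z(\bh)$ into $|F(\bh)|\ge2$ cells, and $Z(h)$ meets every cell when $h\in\bh$.
\item\label{R2} If some play contains an action $a$ of $i$ and later crosses $\bk\in\bH_i$, then $Z(\bk)\subseteq Z(a)$.
\end{enumerate}

\begin{lemma}\label{lem:idle}
If a history $h$ strictly precedes a member of $\bk\in\bH_i$ and $Z(h)\subseteq Z(\bk)$, then $i$ is not active at $h$.
\end{lemma}
\begin{proof}
Otherwise, let $a$ be the action of $i$ at $h$ on the way to that member. By \ref{R2} we get $Z(h)\subseteq Z(\bk)\subseteq Z(a)$, contrary to \ref{R1}.
\end{proof}

\subsection{$Z$-reduced normal form and conflict graphs}
Let $S_i:=\prod_{\bh\in\bH_i}F(\bh)$ be the set of strategies of $i$, and let $\zeta(s)$ be the play induced by a strategy profile $s$. Write $s_i\sim s_i'$ if $\zeta(s_i,s_{-i})=\zeta(s_i',s_{-i})$ for all $s_{-i}\in S_{-i}$. The equivalence classes are the \textbf{reduced strategies} of $i$, and they form a set $\mathcal S_i$. The map $\tilde\zeta:\prod_i\mathcal S_i\to Z$ induced by $\zeta$ is the \textbf{$Z$-reduced normal form} of $G$.

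\begin{defi}\label{def:equiv}
Games $G,G'$ with the same players are \textbf{behaviorally equivalent} if there are bijections $f_i:\mathcal S_i\to\mathcal S_i'$ and $g:Z\to Z'$ such that $g\circ\tilde\zeta=\tilde\zeta'\circ(f_i)_{i\in I}$.
\end{defi}

\begin{defi}
The \textbf{conflict graph} $\Gamma_i$ has vertex set $Z$. Two plays are adjacent if they lie in different cells of $\mathscr Z(\bh)$ for some $\bh\in\bH_i$.
\end{defi}

\begin{lemma}\label{lem:graphs}
Two games with the same players are behaviorally equivalent if and only if their plays can be identified so that $\Gamma_i=\Gamma_i'$ for every $i$.
\end{lemma}
\begin{proof}
Let $R(s_i)$ be the set of plays in which $i$ takes only actions prescribed by $s_i$. For every strategy profile $s$,
\begin{equation}\label{eq:meet}
\bigcap_{j\in I}R(s_j)=\{\zeta(s)\}.
\end{equation}
By \ref{R1}, every player has a strategy that follows any given play. Therefore
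\begin{equation}\label{eq:row}
R(s_i)=\{\zeta(s_i,s_{-i}):s_{-i}\in S_{-i}\}.
\end{equation}
A set of plays is independent in $\Gamma_i$ if and only if it uses at most one action at each information set of $i$, that is, if and only if it is contained in some $R(s_i)$. By \eqref{eq:row}, the $Z$-reduced normal form determines the sets $R(s_i)$, and hence it determines $\Gamma_i$.

Conversely, $R(s_i)\subseteq R(s_i')$ implies $s_i\sim s_i'$ by \eqref{eq:meet}, and $s_i\sim s_i'$ implies $R(s_i)=R(s_i')$ by \eqref{eq:row}. So $R$ identifies the reduced strategies of $i$ with the maximal independent sets of $\Gamma_i$. By \eqref{eq:meet}, $\tilde\zeta$ sends a profile of such sets to their only common element. Thus the graphs determine the $Z$-reduced normal form.
\end{proof}

\section{Invariant Transformations}\label{sec:transf}

We recall the two transformations of \cite{BLM} and check their properties directly.

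\subsection{Opportunities}
\begin{defi}
Fix a player $i$ and an information set $\bk\in\bH_i$.
\begin{itemize}
\item A \textbf{coalescing opportunity} is given by $\bh\in\bH_i$ and $a^\star\in F(\bh)$ with $Z(a^\star)=Z(\bk)$. The plays in $Z(a^\star)$ are called \textbf{affected}.
\item A \textbf{simultanizing opportunity} is given by a non-terminal history $h$ with $i\notin I(h)$ and a set $\bd\subseteq\bk$ with $Z(h)=Z(\bd)$. The plays in $Z(h)$ are called \textbf{affected}.
\end{itemize}
\end{defi}

Each affected play crosses $\bk$ strictly after $a^\star$, respectively strictly after $h$. Indeed, in the first case $Z(\bk)\subsetneq Z(\bh)$, so $\bk\ne\bh$, and by \ref{R2} no play crosses $\bk$ before $\bh$. In the second case $h\notin\bd$, and a strict predecessor of $h$ lies on more plays than $h$ does, so it is not in $\bd$ either.

\subsection{Coalescing and Interchanging/Simultanizing}
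Both transformations make $i$ take his decision at $\bk$ earlier, without anyone else learning of it earlier.

For a history $x$ and $b\in F(\bk)$, let $T_b(x)$ be a copy of the subtree rooted at $x$ in which $i$ is committed to $b$. That is, at each node of $\bk$ we keep only the branches in which $i$ chooses $b$, erase $b$ from them, and make $i$ inactive. If he was the only active player, the node is replaced by its one remaining successor. In all other respects, the copy of a node has the active players and feasible sets of the original and belongs to the same information sets.

\begin{itemize}
\item \textbf{Coalescing}, denoted by $\gamma$, replaces $a^\star$ in $F(\bh)$ with the actions of $F(\bk)$. At each $h\in\bh$, a new profile $(b,a_{-i})$ with $b\in F(\bk)$ leads to $T_b(x)$, where $x=(h,(a^\star,a_{-i}))$. Every node of $\bk$ lies in one of the subtrees so replaced, and $\bk$ disappears.
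\item \textbf{Interchanging/Simultanizing}, denoted by $\sigma$, makes $i$ active at $h$ and adds $h$ to $\bk$. At $h$, a new profile $(b,a_{-i})$ with $b\in F(\bk)$ leads to $T_b(x)$, where $x=(h,a_{-i})$.
\end{itemize}
The rest of the game is unchanged. Both transformations commute with the renaming of actions, so they can be applied to games taken up to isomorphism.

The \textbf{date} of an action in a play is the position $1,2,\ldots$ of the profile that contains it. Let $\Phi(G)$ be the sum, over all plays, of the dates of all their actions.

\begin{lemma}\label{lem:invariant}
If $G'$ is obtained from $G$ by $\gamma$ or $\sigma$, then $G'$ is a game with perfect recall, it is behaviorally equivalent to $G$, and $\Phi(G')<\Phi(G)$.
\end{lemma}
\begin{proof}
By construction, the branches at each node of $G'$ form the product of the feasible sets attached to its information sets. An affected play contains exactly one $b\in F(\bk)$, so it survives in exactly one of the new subtrees. This identifies the plays of $G'$ with those of $G$. Unaffected plays do not change. In an affected play, $b$ moves back to replace $a^\star$, respectively to join the profile chosen at $h$, and the profile it leaves is deleted if it becomes empty. So the date of $b$ decreases, no date increases, and no action is added. Hence $\Phi(G')<\Phi(G)$.

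On an affected play, Lemma \ref{lem:idle} applies to every history after $a^\star$, respectively from $h$ on, that comes strictly before $\bk$. Thus $i$ is inactive at all of them. It follows that all records in all plays are unchanged, except that $\gamma$ deletes $a^\star$. Under $\gamma$, the actions of $F(\bk)$ were preceded by $(r(\bh),a^\star)$ and are now preceded by $r(\bh)$, like the other actions at $\bh$. So $G'$ has perfect recall.

Finally, $\sigma$ changes none of the partitions $\mathscr Z(\cdot)$. The only change made by $\gamma$ is to replace $\mathscr Z(\bh)$ and $\mathscr Z(\bk)$ with the single partition obtained from $\mathscr Z(\bh)$ by splitting the cell $Z(a^\star)$ according to $\mathscr Z(\bk)$. Two plays lie in different cells of the new partition exactly when they lie in different cells of one of the two old ones. So the conflict graphs are unchanged, and Lemma \ref{lem:graphs} applies.
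\end{proof}

\section{Characterization of Behavioral Equivalence}\label{sec:main}

A game is \textbf{minimal} if it has no opportunity of either kind. A \textbf{reduction} of $G$ is a game obtained from $G$ by finitely many applications of $\gamma$ and $\sigma$, possibly none.

\begin{theorem}[Battigalli, Leonetti, and Maccheroni]\label{th:main}
Every game has a minimal reduction, which is unique up to isomorphism. Moreover, for any games $G,G'$ the following are equivalent:
\begin{enumerate}[label={\rm(\textsc{a}\arabic*)}]
\item\label{a1} $G$ and $G'$ are behaviorally equivalent;
\item\label{a2} the minimal reductions of $G$ and $G'$ are isomorphic;
\item\label{a3} some reduction of $G$ is isomorphic to some reduction of $G'$;
\item\label{a4} a finite, possibly empty, chain of transformations $\gamma,\sigma,\gamma^{-1},\sigma^{-1}$ leads from $G$ to a game isomorphic to $G'$.
\end{enumerate}
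\end{theorem}

The next two lemmas are observations (ii) and (iii) of the Introduction. Suppose that the plays of two games have been identified. We say that the games have \textbf{the same choices} if each player has the same collection of feasible sets in both, and each action $a$ has the same set $Z(a)$ in both.

\begin{lemma}\label{lem:choices}
Let $G,G'$ have no coalescing opportunity, and let their plays be identified so that $\Gamma_i=\Gamma_i'$ for every $i$. Then, after a renaming of actions, they have the same choices.
\end{lemma}
\begin{proof}
Fix $i$ and work in either game. Let $\rho$ be the empty sequence or a sequence $(r(\bh),a)$ with $\bh\in\bH_i$ and $a\in F(\bh)$. Let $X$ be the set of plays in which the record of $i$ begins with $\rho$. Thus $X=Z$ in the first case and $X=Z(a)$ in the second.

\begin{claim}\label{cl:comp}
The map $\bk\mapsto Z(\bk)$ is a bijection from $\{\bk\in\bH_i:r(\bk)=\rho\}$ onto the components of $\Gamma_i[X]$ that have more than one vertex.
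\end{claim}
If $r(\bk)=\rho$, then $Z(\bk)$ consists of the plays whose record continues after $\rho$ with an action of $F(\bk)$. So these sets are disjoint subsets of $X$. Each is connected, since it has at least two cells and plays in different cells are adjacent. It remains to see that every edge of $\Gamma_i[X]$ lies within one of them. If $z,z'\in X$ contain different actions at $\bg\in\bH_i$, then their records begin with $r(\bg)$ and differ in the next entry. Hence $\rho$ is a prefix of $r(\bg)$, and the entries that follow $\rho$ in the two records are either equal or both in $F(\bg)$. In both cases they belong to the same $F(\bk)$, and $r(\bk)=\rho$.

\begin{claim}\label{cl:cocomp}
For each $\bh\in\bH_i$, the cells of $\mathscr Z(\bh)$ are the co-components of $\Gamma_i[Z(\bh)]$.
\end{claim}
The complement has no edge between different cells. Let $Z(a)$ be a cell. As there is no coalescing opportunity, no $\bk\in\bH_i$ has $Z(\bk)=Z(a)$. By Claim \ref{cl:comp}, the graph $\Gamma_i[Z(a)]$ is therefore a single vertex or disconnected. In both cases its complement is connected, which proves the claim.

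\medskip

Now start from $X=Z$. Claim \ref{cl:comp} matches the information sets of $i$ with empty record in the two games, preserving the sets $Z(\bk)$. Claim \ref{cl:cocomp} matches their actions, preserving the sets $Z(a)$. Repeat with $X=Z(a)$ for each pair of matched actions. By induction on the length of $r(\bk)$, this matches all information sets and actions of $i$. Giving matched actions the same name completes the proof.
\end{proof}

\begin{lemma}\label{lem:tree}
If $G,G'$ have the same choices and no simultanizing opportunity, then $G=G'$.
\end{lemma}
\begin{proof}
We show that in either game, for every history $h$ and every $\bk\in\bH_i$,
\begin{equation}\label{eq:active}
h\in\bk\quad\Longleftrightarrow\quad Z(h)\subseteq Z(\bk)\ \text{ and }\ Z(h)\text{ meets at least two cells of }\mathscr Z(\bk).
\end{equation}
The implication from left to right follows from \ref{R1}. Suppose that the right-hand side holds and $h\notin\bk$. No member of $\bk$ strictly precedes $h$, since otherwise $Z(h)$ would lie in one cell. So every play through $h$ crosses $\bk$ strictly after $h$, and the members of $\bk$ that follow $h$ form a set $\bd$ with $Z(\bd)=Z(h)$. By Lemma \ref{lem:idle}, $i$ is not active at $h$. This is a simultanizing opportunity, a contradiction.

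Now let $h$ be a history of both games with the same set $Z(h)$ in both, as is the case for $h=\varnothing$. By \eqref{eq:active}, the two games have the same active players and feasible sets at $h$, and hence the same immediate successors $(h,a)$. The sets
\[
Z((h,a))=Z(h)\cap\bigcap_{j\in I(h)}Z(a_j)
\]
also agree. By induction on length, the games have the same histories, with the same feasible sets. Since feasible sets identify information sets, $G=G'$.
\end{proof}

\begin{example}\label{ex:rebuild}
The game of Example \ref{ex:main} is minimal. The only nontrivial component of $\Gamma_2$ is $\{z_1,\ldots,z_5\}$, which gives the first information set of player \textsl{2}. Its co-components are $Z(a)=\{z_1,z_2,z_4\}$ and $Z(b)=\{z_3,z_5\}$. Within $Z(a)$, the component $\{z_1,z_2\}$ gives his second information set. Criterion \eqref{eq:active} places the first at the histories $(\ell)$ and $(m)$, and the second at $(\ell,a)$.

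The subtree rooted at $(\ell)$, taken as a game of its own, is not minimal, because the two choices of player \textsl{2} can be coalesced there. The proof of \cite[Lemma 4]{BLM}, in the arXiv version, treats the subtrees of a minimal game as minimal and reads the actions at a history from the normal form restricted to that history. In this example it would give player \textsl{2} three actions at $(\ell)$, namely $a.p$, $a.q$, and $b$, instead of two. Lemma \ref{lem:choices} avoids the difficulty by recovering each information set as a whole before any node is considered.
\end{example}

\begin{proof}[Proof of Theorem \ref{th:main}]
Given a game, apply $\gamma$ and $\sigma$ in any order for as long as possible. By Lemma \ref{lem:invariant}, the positive integer $\Phi$ decreases at each step, so the process ends at a minimal reduction.

Let $G,G'$ be behaviorally equivalent, and let $M,M'$ be any minimal reductions of them. By Lemma \ref{lem:invariant}, $M$ and $M'$ are behaviorally equivalent. By Lemma \ref{lem:graphs}, their plays can be identified so that they have the same conflict graphs. By Lemma \ref{lem:choices}, they have the same choices after a renaming of actions, and then they coincide by Lemma \ref{lem:tree}. This proves \ref{a1}$\Rightarrow$\ref{a2} and, taking $G'=G$, the uniqueness of the minimal reduction.

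The implication \ref{a2}$\Rightarrow$\ref{a3} is immediate. For \ref{a3}$\Rightarrow$\ref{a4}, rename the actions of $G'$ so that the two reductions coincide, and follow the chain from $G$ forwards and the chain from $G'$ backwards. Finally, \ref{a4}$\Rightarrow$\ref{a1} follows from Lemma \ref{lem:invariant}, since behavioral equivalence is an equivalence relation and isomorphic games are behaviorally equivalent.
\end{proof}

\subsection{Concluding remarks}
The proof shows that every order of applying the transformations ends at the same minimal game, and Lemmas \ref{lem:choices} and \ref{lem:tree} describe this game directly in terms of the conflict graphs. Lemma \ref{lem:graphs} also adds a fifth equivalent condition to Theorem \ref{th:main}. In particular, to check whether a given bijection between plays yields a behavioral equivalence, it suffices to compare $|I|$ pairs of graphs on $|Z|$ vertices, without listing any strategies.

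\end{document}
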